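\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edepth}{edepth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\sh}{\mathrm{sh}}
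\newcommand{\pfd}{\mathrm{perfd}}
\newcommand{\Rg}{R^{\langle g\rangle}}
\newcommand{\Ret}{R^{\mathrm{et}}}
\newcommand{\modp}{/^{\mathbf{L}}p}

\begin{document}
\title{Big Cohen-Macaulay algebras with bounded ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A35, 13B22, 13B40, 13D22, 14F20}
\keywords{Big Cohen-Macaulay algebra, maximal \'etale extension, \'etale depth, perfectoid ring.}

\begin{abstract}
We show that a complete local domain $R$ of mixed characteristic $p>0$ has a nonzero element $g$ such that the normalization of $R$ in the maximal \'etale extension of $R[\frac{1}{pg}]$ is a balanced big Cohen-Macaulay algebra after $p$-adic completion. For every excellent local domain of mixed characteristic, we also determine exactly when one can take $g=1$. Both results are deduced from Bhatt's theorem on absolute integral closures, through a formula for depth in terms of local \'etale cohomology in characteristic zero.
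\end{abstract}

\maketitle

\section{Introduction}

Many of the homological conjectures follow from the existence of big Cohen-Macaulay algebras. In mixed characteristic, Shimomoto \cite{Shi} constructed them for finite extensions of regular local rings that are \'etale after inverting $p$, and Andr\'e \cite{An} constructed them in general. Later, Bhatt showed that the $p$-adic completion of the absolute integral closure $R^+$ of an excellent local domain $R$ is such an algebra (see \cite{Bha} and \cite{BMP}). If $R$ is normal, $R^+$ is ramified along every divisor. This article concerns the following question.

\begin{question}
\label{question}
Can $R^+$ be replaced by an integral extension which is unramified outside one hypersurface? When does the hypersurface $p=0$ suffice?
\end{question}

For $0\ne g\in R$, let $\Rg$ be the integral closure of $R$ in the universal (pro-finite \'etale) cover of $\Spec R[\frac{1}{pg}]$, and put $\Ret:=R^{\langle 1\rangle}$. If $R[\frac{1}{pg}]$ is normal, then $\Rg$ is the union of the finite extensions of $R$ in $R^+$ that are \'etale after inverting $pg$. The \textit{\'etale depth} of a local ring $O$ is
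$$
\edepth O:=\inf\{i \mid H^i_{z}(\Spec O^{\sh},\Fp)\ne 0\},
$$
where $z$ is the closed point of the strict henselization and the cohomology is \'etale cohomology. Our answer rests on two facts:
\begin{enumerate}
\item[$\bullet$]
The depth of $\Rg$ is determined by the \'etale depths of its local rings of residue characteristic zero (see Theorem \ref{depth}).
\item[$\bullet$]
If $g$ is a suitable product of iterated discriminants, these \'etale depths are infinite along $g=0$ (see Proposition \ref{good}).
\end{enumerate}

\begin{maintheorem}
Let $R$ be an excellent local domain of mixed characteristic $p>0$.
\begin{enumerate}
\item[$\mathrm{(i)}$]
Assume that $R$ is complete, or essentially of finite type over a discrete valuation ring. Then every nonzero $f\in R$ has a nonzero multiple $g$ such that $R[\frac{1}{pg}]$ is regular and the $p$-adic completion of $\Rg$ is a perfectoid balanced big Cohen-Macaulay $R$-algebra.
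\item[$\mathrm{(ii)}$]
We have
$$
\depth_R \Ret=\min_{\fp\not\ni p}\big(\edepth R_\fp+\dim R/\fp\big).
$$
The $p$-adic completion of $\Ret$ is a balanced big Cohen-Macaulay $R$-algebra if and only if $\edepth R_\fp\ge\hgt\fp$ for all primes $\fp\not\ni p$. The ring $\Ret$ itself is one if and only if, in addition, $R[\frac1p]$ is Cohen-Macaulay.
\end{enumerate}
\end{maintheorem}

The ring $R^+$ is the filtered union of the rings in (i), so (i) is a strengthening of Bhatt's theorem for these $R$. His theorem is an input to the proof. The closest earlier result with bounded ramification is due to Nakazato and Shimomoto (\cite{NS}; Main Theorem 1). For $R$ complete with perfect residue field, they found a subring of $R^+$ which is ind-\'etale over $R$ after inverting some $pg$ and is $(pg)^{1/p^\infty}$-\textit{almost} Cohen-Macaulay.

In the setting of \cite{Shi}, with an excellent base, we can weaken the \'etale hypothesis and obtain an algebra that is integral, with no completion at all.

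\begin{corollary}
\label{lci}
Let $R$ be an excellent regular local ring of mixed characteristic $p>0$. Let $S\ne0$ be a torsion free module-finite $R$-algebra such that $S[\frac1p]$ is locally a complete intersection. Then some integral $S$-algebra $T$, with $T[\frac1p]$ ind-\'etale over $S[\frac1p]$, is a balanced big Cohen-Macaulay $R$-algebra.
\end{corollary}

We also disprove three natural stronger statements. One cannot always take $g=1$, even if $R$ is normal and Cohen-Macaulay (Example \ref{veronese}). In (i) one cannot always take $g=f$, even if $R$ is regular (Example \ref{cubic}). Corollary \ref{lci} fails if $S[\frac1p]$ is only Cohen-Macaulay, even when no condition is put on $T[\frac1p]$ (Example \ref{nointegral}).

Several ideas are borrowed. The condition in (ii) says that a shift of the constant sheaf $\Fp$ is perverse. The principle that perversity governs the Cohen-Macaulay property comes from the Riemann-Hilbert functor of Bhatt and Lurie, which gives almost vanishing in \cite{Bha}; see \cite{BBLSZ} for characteristic $p$. \v{C}esnavi\v{c}ius and Scholze \cite{CS} pass from the depth of perfectoid rings to the vanishing of local \'etale cohomology. Our choice of $g$ is modelled on Artin's good neighborhoods (\cite{SGA4}; XI) and on Zariski's theory of equisingularity.

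\section{Notation and convention}

Throughout, $(R,\fm)$ is an excellent local domain of dimension $d$ with $0\ne p\in\fm$. Other rings, including local ones, need not be Noetherian. We write $\widehat M$ for the $p$-adic completion of $M$, and $M\modp$ for the complex $M\xrightarrow{p}M$ in degrees $-1,0$. A scheme is \textit{simply connected} if it is nonempty and connected and all its finite \'etale covers split.

\begin{definition}
An $R$-algebra $B$ with $\fm B\ne B$ is \textit{balanced big Cohen-Macaulay} if all systems of parameters of $R$ are $B$-regular sequences.
\end{definition}

For an $R$-module $M$ and a proper ideal $J$, put
$$
\depth_RM=\inf\{i\mid H^i_\fm(M)\ne0\},\qquad \grade(J,M)=\inf\{i\mid\Ext^i_R(R/J,M)\ne0\}.
$$
The grade is computed by the Koszul complex on generators of $J$, and it equals $\inf_{\fq\supset J}\depth_{R_\fq}M_\fq$ (\cite{FI}; \S2). Any $r$ members of a system of parameters generate an ideal of height $r$, and every ideal of height $r$ contains $r$ such elements. Hence, if $\fm B\neq B$,
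\begin{equation}
\label{balanced}
B\text{ is balanced big Cohen-Macaulay}\iff\grade(\fq,B)\ge\hgt\fq\text{ for all primes }\fq.
\end{equation}

A ring is \textit{formally perfectoid} if its $p$-power torsion is bounded and its $p$-adic completion is perfectoid in the sense of \cite{BMS}. This holds for perfect $\Fp$-algebras. It also holds for a $p$-torsion free ring $A$ containing an element $\pi$ such that $\pi^p=p$ and the Frobenius map $A/\pi A\to A/pA$ is bijective (\cite{BMS}; Lemma 3.10). In particular, it holds for $(R/\fp)^+$ for every prime $\fp$. We use the following known results.

\begin{theorem}
\label{known}
\begin{enumerate}
\item[$\mathrm{(i)}$]
\textup{(\cite{Bha}; Theorem 1.1)} Every system of parameters of $R/pR$ is a regular sequence on $R^+/pR^+$.
\item[$\mathrm{(ii)}$]
\textup{(\cite{BS}; Theorem 10.11 and Proposition 8.10)} A ring $C$ that is integral over a formally perfectoid ring has a universal map $C\to C_\pfd$ to a perfectoid ring. If $C\to C'$ is integral and surjective on spectra, then
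$$
0\to C_\pfd\to C'_\pfd\to(C'\otimes_CC')_\pfd\to\cdots
$$
is exact.
\item[$\mathrm{(iii)}$]
\textup{(\cite{CS}; Theorem 2.2.7)} Let $H$ be a $p$-henselian formally perfectoid ring with a compatible system of $p$-power roots of $p$, defining $p^\flat$ in the tilt $H^\flat$. Then $H[\frac1p]$ and $H^\flat[\frac1{p^\flat}]$ have the same \'etale cohomology with coefficients in $\Fp$.
\item[$\mathrm{(iv)}$]
\textup{(\cite{CS}; Theorem 1.1.1)} A Noetherian local complete intersection $O$ has $\edepth O\ge\dim O$.
\end{enumerate}
\end{theorem}

A filtered colimit of perfectoid rings is formally perfectoid. So the functor $C\mapsto C_\pfd\modp$ in (ii) commutes with filtered colimits up to quasi-isomorphism.

\section{Preliminaries for the proof of the main theorem}

We begin with the class of big rings to which our results apply.

\begin{definition}
An $R$-algebra $A$ is \textit{admissible} if it is integral over $R$, $p$-torsion free and integrally closed in $A[\frac1p]$, and $\Spec A[\frac1p]$ is simply connected.
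\end{definition}

\begin{lemma}
\label{admissible}
Let $B$ be an integral $R[\frac1{pg}]$-algebra with simply connected spectrum. Then the integral closure $A$ of $R$ in $B$ is admissible. In particular, $\Rg$ is admissible.
\end{lemma}

\begin{proof}
The subring $A[\frac1p]$ of $B$ is integrally closed in $B$ and has no nontrivial idempotents. A nonzero finite \'etale $A[\frac1p]$-algebra maps to $B$, and the image lies in $A[\frac1p]$ by integrality. So $\Spec A[\frac1p]$ is simply connected. The other conditions are clear.
\end{proof}

The next proposition says that the points of characteristic $p$ of such a ring carry no local \'etale cohomology. The last polynomial in its proof is a version of Abhyankar's trick for producing \'etale covers.

\begin{proposition}
\label{special}
Let $A$ be admissible.
\begin{enumerate}
\item[$\mathrm{(i)}$] Every ind-\'etale $A$-algebra is formally perfectoid.
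\item[$\mathrm{(ii)}$] We have $\edepth A_P=\infty$ for every prime $P\ni p$.
\end{enumerate}
\end{proposition}

\begin{proof}
A nonconstant monic polynomial over $A$ which defines an \'etale $A[\frac1p]$-algebra has a root in $A[\frac1p]$, hence in $A$. In particular, there are $\pi_n\in A$ with $\pi_0=p$ and $\pi_{n+1}^p=\pi_n$. They lie in the Jacobson radical of every integral $A$-algebra.

(i): For $a\in A$, the derivative of $T^{p^2}-pT-a$ is $-p(1-pT^{p^2-1})$, so this polynomial has a root in $A$. Thus the Frobenius map $A/\pi_1A\to A/pA$ is surjective. It is injective since $A$ is integrally closed in $A[\frac1p]$. Bijectivity passes to ind-\'etale algebras, because their relative Frobenius is an isomorphism.

(ii): Let $F\in A[T]$ be monic and nonconstant. The derivative of $F^p+\pi_1T$ is $\pi_1(1+\pi_1^{p-1}F^{p-1}F')$, so $F(a)^p=-\pi_1a$ for some $a\in A$. Then $F(a)/\pi_2$ is integral over $A$ and lies in $A$. Hence all monic polynomials over $A/\pi_2A$ split into linear factors. The same follows for $A_P/\pi_2A_P$, which is therefore strictly henselian. So this ring equals $H/\pi_2H$, where $H:=A_P^{\sh}$.

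Put $t=(\pi_2,\pi_3,\ldots)\in H^\flat$. Powers of Frobenius give ring isomorphisms $H^\flat/(t^{p^e})\cong H^\flat/(t)= H/\pi_2H$. Thus nonconstant monic polynomials over $H^\flat$ have roots modulo every power of $t$.

We claim that $y\mapsto y^p-y$ is surjective on $H^\flat[\frac1t]$. Let $b=a/t^{pn}$ with $a\in H^\flat$, and choose $z\in H^\flat$ with
$$
z^p-t^{(p-1)n}z\equiv a \pmod{t^{pn+1}}.
$$
Subtracting the image of $z/t^n$, we may assume that $b\in tH^\flat$. Then $y=-\sum_{i\ge0}b^{p^i}$ satisfies $y^p-y=b$.

The Artin-Schreier sequence and Theorem \ref{known} (iii) now give $H^i(\Spec H[\frac1p],\Fp)=0$ for $i>0$. Also $\Spec H[\frac1p]$ is connected, since the local ring $H$ is integrally closed in $H[\frac1p]$. As $P$ was arbitrary, $\Fp=Rj_*\Fp$ for $j:\Spec A[\frac1p]\to\Spec A$. Consequently, $\Spec H$ and its punctured spectrum both have the cohomology of $\Spec H[\frac1p]$, which proves (ii).
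\end{proof}

We shall compare an admissible algebra with the absolute integral closures of all prime quotients of $R$. Identify a point $x\in\Spec R$ with its prime ideal, and put
$$
\dim x=\dim R/x,\qquad D_x=(R/x)^+,\qquad G_x=\Aut_R(D_x).
$$
Let $\mathscr S$ be the site of finite $R$-schemes, whose coverings are the finite jointly surjective families. Cohomology on $\mathscr S$ commutes with filtered colimits of sheaves. For an integral $R$-algebra $A$, we define $\mathscr F(A)$ and $R\Gamma(A,\mathscr F)$ as the colimits of the values on the module-finite subalgebras of $A$.

A homomorphism $B\to D_x$ extends to some member of any covering of $B$. Hence $\mathscr F\mapsto\mathscr F(D_x)$ is exact and is unchanged by sheafification. We call it the \textit{stalk at} $x$ (compare \cite{GK}). If a section over $B$ vanishes under all maps $B\to D_x$, for all $x$, then it vanishes on a finite cover of each irreducible component of $\Spec B$, so it is zero. Thus exactness can be checked on these stalks.

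For a discrete $G_x$-module $M$, consider the presheaf whose sections over $B$ are the $G_x$-equivariant maps $\Hom_R(B,D_x)\to M$ that vanish on every homomorphism factoring through some $D_y$ with $y\subsetneq x$. Let $x_!M$ be its sheafification. Its stalk at $x$ is $M$. Its stalk at $y\ne x$ is zero, because a map to $D_x$ from a subalgebra of $D_y$ extends to $D_y$. So $x_!$ is exact and commutes with colimits.

\begin{lemma}
\label{filtration}
Every abelian sheaf $\mathscr F$ on $\mathscr S$ has a functorial filtration $0=\mathscr F_{-1}\subset\cdots\subset\mathscr F_d=\mathscr F$ with
$$
\mathscr F_k/\mathscr F_{k-1}\cong\bigoplus_{\dim x=k}x_!\mathscr F(D_x).
$$
\end{lemma}

\begin{proof}
Let $\mathscr F_k(B)$ consist of the sections that vanish under all $B\to D_x$ with $\dim x>k$. The stalk of $\mathscr G=\mathscr F_k/\mathscr F_{k-1}$ at $x$ is $\mathscr F(D_x)$ if $\dim x=k$, and zero otherwise. For $\dim x=k$, a section of $\mathscr G(B)$ defines an equivariant map $\Hom_R(B,D_x)\to\mathscr G(D_x)$. This map vanishes on homomorphisms factoring through a $D_y$ with $y\subsetneq x$. These include all homomorphisms whose kernel is not a minimal prime, so only finitely many $x$ contribute. We obtain a map from $\mathscr G$ to the direct sum, and it is bijective on stalks.
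\end{proof}

Let $\mathscr O$ be the sheafification of $B\mapsto B$. Its stalk at $x$ is $D_x$.

\begin{lemma}
\label{descent}
If $A$ is a formally perfectoid integral $R$-algebra, then $A\modp\simeq R\Gamma(A,\mathscr O\modp)$ in the derived category of $R$-modules.
\end{lemma}

\begin{proof}
For an integral $R$-algebra $B$, let $\mathscr P(B)$ be the total complex of
$$
[n]\longmapsto\big(B\otimes_R(R^+)^{\otimes_R(n+1)}\big)_\pfd\modp.
$$
It lies in degrees $\ge-1$ and commutes with filtered colimits up to quasi-isomorphism. By Theorem \ref{known} (ii), applied for each $n$, it satisfies \v Cech descent on $\mathscr S$. A bounded below complex of presheaves with this property computes the cohomology of its sheafification. Indeed, the lowest cohomology presheaf of the cone of the comparison map would be both separated and locally zero.

If $B$ is formally perfectoid, Theorem \ref{known} (ii) for $B\to B\otimes_RR^+$ shows that $B\modp\to\mathscr P(B)$ is a quasi-isomorphism. Taking $B=D_x$, we see that the sheafification of $\mathscr P$ is quasi-isomorphic to $\mathscr O\modp$. Taking $B=A$ finishes the proof.
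\end{proof}

\begin{lemma}
\label{costalk}
Let $A$ be an integral $R$-algebra. Let $c_x\le\infty$ be the infimum of $\edepth A_P$ over the primes $P$ above $x$. Then $H^i(A,x_!M)=0$ for all $i<c_x$ and all discrete $\Fp[G_x]$-modules $M$. If $c_x<\infty$, there is a discrete $\Fp[G_x]$-module $N_x\ne0$ such that, functorially in $M$,
$$
H^{c_x}(A,x_!M)\cong(N_x\otimes_{\Fp}M)^{G_x}.
$$
\end{lemma}

\begin{proof}
Let $V$ be $\Spec R_x^{\sh}$ or its punctured spectrum, and let $\mathscr H_V$ be the sheaf $B\mapsto H^0(V_B,\Fp)$. The scheme $V$ is a limit of separated \'etale $R$-schemes of finite type. Over $D_y$, each of these becomes a disjoint union of open subsets of $\Spec D_y$, and the local rings of $D_y$ are strictly henselian (\cite{Sta}; Tag 09Z9). Hence $H^q(V_{D_y},\Fp)=0$ for $q>0$. Moreover, $\mathscr H_V(D_y)$ consists of the continuous $\Fp$-valued functions on the profinite set of $R$-morphisms $\Spec\Frac(D_y)\to V$.

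The functor $B\mapsto V_B$ defines a morphism from the $h$-site of $V$ to $\mathscr S$, and $h$-cohomology with coefficients in $\Fp$ is \'etale cohomology (\cite{Sta}; ``Comparing h and \'etale topologies''). We have just seen that the higher direct images of $\Fp$ have zero stalks. Therefore
$$
R\Gamma(B,\mathscr H_V)=R\Gamma(V_B,\Fp).
$$

Now let $V=\Spec R_x^{\sh}$, and let $V^\circ$ be the punctured spectrum. The map $\mathscr H_V\to\mathscr H_{V^\circ}$ is bijective on all stalks except at $x$. There it is $C\to0$, where $C$ is the module of continuous functions $G_x\to\Fp$. By Lemma \ref{filtration}, its kernel is $x_!C$. Thus $H^i(A,x_!C)$ is the cohomology of $V_A$ with support in the closed fiber. That fiber is a profinite set with separably closed residue fields. So $H^i(A,x_!C)$ is the group of sections of a sheaf on a profinite set, whose stalks are the $i$-th local cohomology groups of the rings $A_P^{\sh}$ with $P$ above $x$. It vanishes for $i<c_x$, and is nonzero for $i=c_x<\infty$.

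Every $M$ embeds in a direct sum of copies of $C$, so the vanishing follows by induction on $i$. It implies that $\Phi(M)=H^{c_x}(A,x_!M)$ is left exact. Put $N_x=\Phi(C)$, with $G_x$ acting by translation on the other side. For an open normal subgroup $G'$, we have $M^{G'}=(C^{G'}\otimes M^{G'})^{G_x/G'}$, where invariants are taken for this second action on $C$. Since $\Phi$ commutes with finite limits and direct sums, we get $\Phi(M^{G'})=(\Phi(C^{G'})\otimes M^{G'})^{G_x}$. Now take the colimit over $G'$.
\end{proof}

The last lemma of this section is needed only for the upper bound on depth.

\begin{lemma}
\label{invariants}
Suppose that $p\notin x$, and write $D=D_x$ and $G=G_x$.
\begin{enumerate}
\item[$\mathrm{(i)}$] $D/pD$ is $\fm$-adically separated.
\item[$\mathrm{(ii)}$] $(N\otimes_{\Fp}D/pD)^G\ne0$ for every nonzero discrete $\Fp[G]$-module $N$.
\end{enumerate}
\end{lemma}

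\begin{proof}
(i): Let $a\in D\setminus pD$, and choose a normal module-finite subalgebra $B\subset D$ containing $a$. Since $pB$ is integrally closed, there is a discrete valuation $v$, centered on a maximal ideal of $B$, with $v(a)<v(p)$ (\cite{SwHu}; \S6.8). Extending $v$ to $D$, we see that $a\notin pD+\fm^nD$ for large $n$.

(ii): For rational $\alpha\ge0$, put $I_\alpha=p^\alpha D$ and $I_{\alpha+}=\bigcup_{\beta>\alpha}I_\beta$. We first find $\alpha\in[0,1)$ such that
\begin{equation}
\label{graded}
(N\otimes I_\alpha/I_{\alpha+})^G\ne0.
\end{equation}
Invariants commute with localization over the normalization $D^G$ of $R/x$. So for this step we may localize at a height one prime of $D^G$ containing $p$. Then $\Spec D/I_{0+}=G/G_v$, where $v$ extends the corresponding discrete valuation and $G_v$ is its decomposition group. The left side of \eqref{graded} becomes $(N\otimes\ell_\alpha)^{G_v}$. Here $\ell_\alpha$ is the localization of $I_\alpha/I_{\alpha+}$ at $v$, a line over the algebraically closed residue field $\kappa$.

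Wild inertia is a pro-$p$ group and tame inertia is abelian, so the inertia group stabilizes a line in $N\otimes\kappa$. Every continuous $\kappa^\times$-valued character of inertia comes from its action on a rational power of a uniformizer, and hence occurs on some $\ell_\alpha$. We may take $\alpha\in[0,1)$, as $\ell_{\alpha+1}\cong\ell_\alpha$. For a suitable $\alpha$, the inertia invariants of $N\otimes\ell_\alpha$ are therefore nonzero. Galois descent for the residue field gives \eqref{graded}.

A nonzero element in \eqref{graded} lifts to an invariant of $N\otimes I_\alpha/I_{\alpha+\epsilon}$ for some $\epsilon=p^{-r}$. Every $p^r$-th root of unity is congruent to $1$ modulo $I_\epsilon$. So multiplication by $p^\epsilon$ is a $G$-equivariant isomorphism $I_\beta/I_{\beta+\epsilon}\to I_{\beta+\epsilon}/I_{\beta+2\epsilon}$. Applying it repeatedly, we get an invariant of $N\otimes I_\beta/I_{\beta+\epsilon}$ with $\beta<1\le\beta+\epsilon$, which is nonzero modulo $I_{\beta+}$. Its image in $N\otimes I_\beta/I_1\subset N\otimes D/pD$ is nonzero.
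\end{proof}

\section{\'Etale depth and big Cohen-Macaulay algebras}

In this section, we compute the depth of an admissible algebra and decide when it gives a big Cohen-Macaulay algebra. By Proposition \ref{special}, the following theorem applies to an admissible algebra $A$. It also applies to $A_\fq$ over $R_\fq$ for every prime $\fq\ni p$.

\begin{theorem}
\label{depth}
Let $A$ be a $p$-torsion free, formally perfectoid, integral $R$-algebra such that $\edepth A_P=\infty$ for all primes $P\ni p$. Then
$$
\depth_RA=\inf_{P\not\ni p}\big(\edepth A_P+\dim A/P\big).
$$
\end{theorem}

\begin{proof}
We may assume $A\ne0$. In the notation of Lemma \ref{costalk}, the right side is $n=\inf_x(c_x+\dim x)$. It is finite, because minimal primes have \'etale depth zero. Since $H^i_\fm(A)$ is $p$-power torsion, it suffices to show that $A/pA$ has depth $n-1$.

Put $K_k=R\Gamma(A,\mathscr O_k\modp)$ and $L_x=R\Gamma(A,x_!D_x\modp)$. By Lemmas \ref{filtration} and \ref{descent}, we have $K_{-1}=0$, $K_d=A/pA$, and exact triangles
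\begin{equation}
\label{triangle}
K_{k-1}\to K_k\to\bigoplus_{\dim x=k}L_x\to K_{k-1}[1].
\end{equation}
If $p\in x$, then $D_x$ is an $\Fp$-module and $c_x=\infty$, so $L_x=0$. Suppose that $p\notin x$, and put $k=\dim x$ and $\overline D_x=D_x/pD_x$. By Theorem \ref{known} (i) for $R/x$, the local cohomology of $\overline D_x$ is concentrated in degree $k-1$. The functor $R\Gamma(A,x_!(-))$ commutes with localization, so the \v Cech complex gives
\begin{equation}
\label{piece}
H^i_\fm(L_x)=H^{i-k+1}\big(A,x_!H^{k-1}_\fm(\overline D_x)\big).
\end{equation}
This vanishes for $i<c_x+k-1$. By \eqref{triangle}, $A/pA$ has depth at least $n-1$, and all the maps $H^{n-1}_\fm(K_k)\to H^{n-1}_\fm(K_d)$ are injective.

It remains to find $k$ with $H^{n-1}_\fm(K_k)\ne0$. Choose $x$ with $c+k=n$, where $c=c_x$ and $k=\dim x$, and put $Q=R/(x+pR)$. By Lemmas \ref{costalk} and \ref{invariants} (ii), there is a nonzero element
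$$
s\in(N_x\otimes\overline D_x)^{G_x}=H^c(L_x).
$$
As $L_x$ has no cohomology below degree $c$, this element defines a map $\phi:Q[-c]\to L_x$. Let $z_1,\ldots,z_{k-1}$ be a system of parameters of $Q$, with product $z$. Under \eqref{piece}, the map $H^{n-1}_\fm(\phi)$ is
$$
H^{k-1}_\fm(Q)\to\big(N_x\otimes H^{k-1}_\fm(\overline D_x)\big)^{G_x},\qquad[1/z^e]\mapsto[s/z^e].
$$
Since the parameters are regular on $\overline D_x$, the class $[s/z^e]$ vanishes only if $s\in N_x\otimes(z_1^e,\ldots,z_{k-1}^e)\overline D_x$. This fails for large $e$ by Lemma \ref{invariants} (i). Hence $H^{n-1}_\fm(\phi)\ne0$.

Let $\psi:Q[-c]\to K_{k-1}[1]$ be the composite of $\phi$ with the boundary map. Let $\fq$ be one of the finitely many primes containing $x+pR$ with $\dim R/\fq=k-1$. It contains no prime $y$ with $p\notin y$ and $\dim y\le k-1$. The cohomology of $L_y$ is killed by $y$, so $(K_{k-1})_\fq=0$. Since $Q$ is finitely generated and $K_{k-1}$ is bounded below, the module of maps $Q[-c]\to K_{k-1}[1]$ also vanishes at $\fq$. By prime avoidance, $u\psi=0$ for some $u\in R$ outside all these primes. Therefore $u\phi$ lifts to $K_k$.

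Finally, $u$ acts surjectively on $H^{k-1}_\fm(Q)$, because $\dim Q/uQ<k-1$. So $H^{n-1}_\fm(u\phi)\ne0$, and $H^{n-1}_\fm(K_k)\ne0$.
\end{proof}

The passage to the $p$-adic completion in the next proof follows an idea of \cite{BMP}.

\begin{theorem}
\label{criterion}
For an admissible $R$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[$\mathrm{(i)}$] $\depth_RA=d$.
\item[$\mathrm{(ii)}$] $\edepth A_P\ge\hgt(P\cap R)$ for all primes $P\not\ni p$.
\item[$\mathrm{(iii)}$] The perfectoid ring $\widehat A$ is a balanced big Cohen-Macaulay $R$-algebra.
\end{enumerate}
The ring $A$ itself is balanced big Cohen-Macaulay if and only if these conditions hold and $\depth_{R_\fq}A_\fq\ge\hgt\fq$ for all primes $\fq\not\ni p$.
\end{theorem}

\begin{proof}
Since $R$ is a catenary local domain, Theorem \ref{depth} shows that (i) and (ii) are equivalent. Multiplication by $p$ is invertible on the cone of $A\to\widehat A$. So $A$ and $\widehat A$ have the same grade on ideals containing $p$, and (iii) implies (i).

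Assume (ii), and let $M$ be $A$ or $\widehat A$. Then $M/\fm M=A/\fm A\ne0$. Theorem \ref{depth} over $R_\fq$ gives $\depth_{R_\fq}A_\fq\ge\hgt\fq$ for $\fq\ni p$. Thus $\grade(J,M)\ge\hgt J$ whenever $p\in J$. Let $\fq\not\ni p$ be a prime of height $h$. The ideal $\fq+pR$ has height at least $h+1$, so $p$ acts bijectively on $\Ext^i_R(R/\fq,M)$ for $i<h$.

For $M=\widehat A$, this module is derived $p$-complete, hence zero, and (iii) follows from \eqref{balanced}. For $M=A$, it equals $\Ext^i_R(R/\fq,A[\frac1p])$, which vanishes under the extra condition on depth. Conversely, if $A$ is balanced big Cohen-Macaulay, then (i) and the extra condition follow from \eqref{balanced}.
\end{proof}

\section{Iterated discriminants and bounded ramification}

We now construct elements $g$ for which $\Rg$ satisfies Theorem \ref{criterion} (ii). This is a problem in characteristic zero.

\begin{definition}
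A \textit{pair} $(Z,U)$ consists of a quasi-compact separated normal $\mathbf Q$-scheme $Z$ and a quasi-compact open subset $U$ containing its generic points. For a geometric point $z$ of $Z$, let $Z_{(z)}$ be the strict localization and put $U_z=U\times_ZZ_{(z)}$. The pair is \textit{locally contractible} if every $U_z$ is simply connected and has $H^i(U_z,\Fp)=0$ for $i>0$.
\end{definition}

\begin{lemma}
\label{pairs}
Let $(Z,U)$ be locally contractible.
\begin{enumerate}
\item[$\mathrm{(i)}$] We have $\edepth\mathcal O_{Z,z}=\infty$ for $z\notin U$.
\item[$\mathrm{(ii)}$] If $Z'$ is a cofiltered limit of quasi-compact separated smooth $Z$-schemes with affine transition maps, then $(Z',U\times_ZZ')$ is locally contractible.
\item[$\mathrm{(iii)}$] If $U'\to U$ is pro-finite \'etale and $Z'$ is the normalization of $Z$ in $U'$, then $(Z',U')$ is locally contractible.
\end{enumerate}
\end{lemma}

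\begin{proof}
For $j:U\to Z$, the hypothesis says that $Rj_*\Fp=\Fp$ and that $R^1j_*\Gamma$ is trivial for all finite groups $\Gamma$. Then (i) follows as at the end of the proof of Proposition \ref{special}, and (ii) follows from smooth base change (\cite{SGA4}; XVI 1.2). In (iii), $U'\times_UU_z$ is the product of $U_z$ with a profinite set $\Sigma$. Hence $Z'\times_ZZ_{(z)}=\Sigma\times Z_{(z)}$, and $Z'\to Z$ induces isomorphisms on strict localizations.
\end{proof}

The inductive step concerns a family of punctured lines in which the punctures may collide outside $U$. The results of \cite{SGA1}, \cite{Del} and \cite{Gir} used in its proof extend to our bases by passage to the limit from Noetherian ones.

\begin{proposition}
\label{curve}
Let $(Z,U)$ be locally contractible, with $Z$ integral and affine and $U$ simply connected. Let $a_0,\ldots,a_m$ be functions on $Z$ whose pairwise differences are invertible on $U$. Let $W\subset\mathbf A^1_U$ be the complement of the sections $a_1,\ldots,a_m$, and let $\widetilde W$ be its universal cover. Then the normalization of $\mathbf A^1_Z$ in $\widetilde W$ forms a locally contractible pair with $\widetilde W$.
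\end{proposition}

\begin{proof}
Let $Y=\mathbf P^1_Z$, with coordinate $T$, and let $\widetilde Y$ be its normalization in $\widetilde W$. Fix a geometric point $\tilde y$ of $\widetilde Y$ lying over a point $y$ of $\mathbf A^1_Z$, with image $z$ in $Z$.

The map $W\to U$ is the complement of a finite \'etale divisor in a smooth proper curve in characteristic zero, and it has the section $a_0$. So its homotopy sequence
$$
1\to\pi_1(W_{\bar u})\to\pi_1(W)\to\pi_1(U)\to1
$$
is exact (\cite{SGA1}; XIII 4.3 and 4.4), and likewise after base change to $U_z$. As $U$ and $U_z$ are simply connected, $\widetilde W\times_UU_z$ is the universal cover of $W\times_UU_z$. We may therefore replace $(Z,U)$ by $(Z_{(z)},U_z)$. Now $Z$ is strictly local with algebraically closed residue field $k$, and $H^i(U,\Fp)=0$ for $i>0$.

Let $\Delta\subset Y$ be the union of the sections $a_1,\ldots,a_m,\infty$. By Lemma \ref{pairs} (ii), the pair $(Y\setminus\Delta,W)$ is locally contractible. By Lemma \ref{pairs} (iii), our assertion holds over $Y\setminus\Delta$. So we may assume that $y$ is the closed point of the section $a_1$.

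\textit{Step 1: $\widetilde W_{\tilde y}$ is simply connected.} This scheme is a connected pro-finite \'etale cover of $W_y$. So it suffices to extend to $W$ every torsor $\tau$ on $W_y$ under a finite group $\Gamma$. We do this by patching, in the spirit of Harbater and Katz-Gabber.

Let $\mathscr C$ be the stack which assigns to an \'etale $Y$-scheme $Y'$ the groupoid of $\Gamma$-torsors on $W\times_YY'$. Let $\mathscr C_0$ be its pullback to $\mathbf P^1_k$. The stalk of $\mathscr C$ at a geometric point $w$ is the groupoid of $\Gamma$-torsors on $W_w$, whose objects have finite automorphism groups. Proper base change for ind-finite stacks (\cite{Gir}; VII 2.2.11, see also \cite{HHW}) says that
\begin{equation}
\label{giraud}
\mathscr C(Y)\to\mathscr C_0(\mathbf P^1_k)
\end{equation}
is an equivalence. For $w$ outside $\Delta$, the scheme $W_w$ is simply connected. Hence $\mathscr C_0$ restricts to the usual stack of $\Gamma$-torsors on $\mathbf P^1_k\setminus\Delta$.

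Regard $\tau$ as a section of $\mathscr C_0$ over the henselization of $\mathbf P^1_k$ at $y$. On the generic point of this henselization it is a usual torsor. Since $k$ is algebraically closed of characteristic zero, that torsor is induced from a Kummer cover $\xi^e=T-a_1$ along a homomorphism $\mu_e(k)\to\Gamma$. The same equation defines a $\Gamma$-torsor on $W$, hence a section of $\mathscr C_0$ over $\mathbf P^1_k\setminus\{y\}$. By \'etale descent, this section glues with $\tau$ to a global section of $\mathscr C_0$. By \eqref{giraud}, we obtain a torsor on $W$ extending $\tau$.

\textit{Step 2: $H^q(\widetilde W_{\tilde y},\Fp)=0$ for $q>0$.} By Step 1, we may assume $q\ge2$. For a finite \'etale cover $W'$ of $W$, the higher direct images of $\Fp$ along $W'\to U$ are locally constant and commute with base change, because all ramification is tame (\cite{Del}; Th.\ finitude, Appendice, 1.3.3 and 2.4). They are thus constant, and they vanish in degrees $\ge2$ since the fibers are affine curves. As $U$ has no higher cohomology, we get $H^q(\widetilde W,\Fp)=0$.

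Consider the Leray spectral sequence for $j:\widetilde W\to\widetilde Y$:
$$
E_2^{r,s}=H^r(\widetilde Y,R^sj_*\Fp)\Longrightarrow H^{r+s}(\widetilde W,\Fp).
$$
By proper base change, its terms can be computed on the closed fiber of $\widetilde Y$, which is integral over $\mathbf P^1_k$. So $E_2^{r,0}=0$ for $r\ge3$. For $s>0$, the restriction of $R^sj_*\Fp$ to the closed fiber is supported on the profinite set above $\Delta$. Thus $E_2^{r,s}=0$ for $r,s>0$. All differentials leaving $E_2^{0,q}$ therefore vanish, and $E_2^{0,q}$ is a quotient of $H^q(\widetilde W,\Fp)=0$. An abelian sheaf on a profinite set with no nonzero global sections is zero. Hence the stalk of $R^qj_*\Fp$ at $\tilde y$ vanishes.
\end{proof}

Let $\Lambda$ be a Noetherian domain containing $\mathbf Q$, and let $g\ne0$ be such that $\Lambda[\frac1g]$ is regular. Let $U$ be the universal cover of $\Spec\Lambda[\frac1g]$, and let $Z$ be the normalization of $\Spec\Lambda$ in $U$. We call $g$ \textit{good} if $(Z,U)$ is locally contractible. To prove that $g$ is good, it suffices to find one locally contractible pair $(Z',U')$ such that $Z'\to\Spec\Lambda$ is an integral morphism and $U'=Z'[\frac1g]$ is a nonempty pro-finite \'etale cover of $\Spec\Lambda[\frac1g]$. Indeed, $U$ then maps to $U'$, and Lemma \ref{pairs} (iii) applies.

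\begin{proposition}
\label{good}
Let $\Lambda_n$ be either $K[t_1,\ldots,t_n]$ for a field $K\supset\mathbf Q$, or $V[[t_1,\ldots,t_n]][\frac1p]$ for a complete discrete valuation ring $V$ with uniformizer $p$. Then every nonzero $f\in\Lambda_n$ has a good multiple.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. After a change of variables, and Weierstrass preparation in the second case, $f$ is a unit times a monic polynomial in $\Lambda_{n-1}[t_n]$. Let $F$ be the product of the distinct monic irreducible factors of this polynomial over $\Frac(\Lambda_{n-1})$. By normality, $F\in\Lambda_{n-1}[t_n]$. Choose $a_0\in\mathbf Z$ with $F(a_0)\ne0$. Let $h\in\Lambda_{n-1}$ be a good multiple of $F(a_0)\cdot\operatorname{disc}(F)$, with associated pair $(Z,U)$.

On $Z$ we have $F=\prod_{i=1}^m(t_n-a_i)$, and the differences of $a_0,\ldots,a_m$ are invertible on $U$. Proposition \ref{curve} yields a locally contractible pair which is integral over $\Lambda_{n-1}[t_n]$, and whose open part is a pro-finite \'etale cover of the locus $hF\ne0$. The map $\Lambda_{n-1}[t_n]\to\Lambda_n$ is regular by excellence. So it is a filtered colimit of smooth maps by Popescu's theorem (\cite{Sta}; Tag 07GC). By Lemma \ref{pairs} (ii), the pair remains locally contractible after base change to $\Lambda_n$. Hence $fh$ is good.
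\end{proof}

We can now assemble the results stated in the introduction.

\begin{proof}[Proof of the Main Theorem]
(i): By the Cohen structure theorem or by Noether normalization, $R[\frac1p]$ is a localization of a domain $E$ that is a module-finite extension of some $\Lambda_n$. Choose a nonzero $f_0\in\Lambda_n\cap fR[\frac1p]$ such that $E[\frac1{f_0}]$ is \'etale over $\Lambda_n$. Let $g_0$ be a good multiple of $f_0$, with associated pair $(Z,U)$. For large $N$, the element $g=p^Ng_0$ lies in $fR$, and $R[\frac1{pg}]$ is regular.

The cover $U$ factors through $\Spec E[\frac1{g_0}]$, so $Z$ is an $E$-scheme. By Lemma \ref{pairs} (ii), the pair stays locally contractible after localizing from $E$ to $R[\frac1p]$. Thus $g$ is good in $R[\frac1p]$. Put $A=\Rg$, and let $P\not\ni p$ be a prime of $A$. If $g\in P$, then $\edepth A_P=\infty$ by Lemma \ref{pairs} (i). If $g\notin P$, then $A_P^{\sh}=R^{\sh}_{P\cap R}$ is regular, and Theorem \ref{known} (iv) gives $\edepth A_P\ge\hgt(P\cap R)$. We conclude by Lemma \ref{admissible} and Theorem \ref{criterion}.

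(ii): The ring $\Ret$ is admissible, and $\Ret[\frac1p]$ is faithfully flat and ind-\'etale over $R[\frac1p]$. For a prime $P$ above $\fp\not\ni p$, we therefore have $\edepth(\Ret)_P=\edepth R_\fp$ and $\depth_{R_\fp}(\Ret)_\fp=\depth R_\fp$. Now apply Theorems \ref{depth} and \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lci}]
Let $T$ be the integral closure of $R$ in the universal cover of a connected component of $\Spec S[\frac1p]$. It is an $S$-algebra, and it is admissible by Lemma \ref{admissible}. By going-down, a prime of $S$ has the same height as its contraction to $R$. So Theorem \ref{known} (iv) gives condition (ii) of Theorem \ref{criterion}. The extra condition on depth holds because $T[\frac1p]$ is flat over the Cohen-Macaulay ring $S[\frac1p]$.
\end{proof}

The following examples show the limits of these results.

\begin{example}
\label{veronese}
Let $R$ be the completed $p$-th Veronese subring of $\mathbf Z_p[[t_1,\ldots,t_n]]$, with $n\ge3$. It is normal and Cohen-Macaulay of dimension $n+1$. The only singular point of $R[\frac1p]$ is the vertex $\fp$, and $\dim R/\fp=1$. The punctured spectrum of $R_\fp^{\sh}$ is connected and has a nontrivial $\mathbf Z/p$-cover, so $\edepth R_\fp=2$. Hence $\depth_R\Ret=3$ for every $n\ge 3$.
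\end{example}

\begin{example}
\label{cubic}
Let $R=\mathbf Z_p[[t_0,t_1,t_2,t_3]]$, and let $g$ be the discriminant of the binary cubic form with coefficients $t_i$. We show that $\depth_R\Rg\le4<\dim R$.

Let $C$ be the variety of tensors $l_1\otimes l_2\otimes l_3$ of binary linear forms, that is, the cone over $(\mathbf P^1)^3$. Multiplication of forms gives a finite map $C\to\mathbf A^4_{\mathbf Q}$ which is \'etale where $g\ne0$. The pullback of $g$ is $\delta^2$, where $\delta=\prod_{i<j}\det(l_i,l_j)$ is a quadratic function on $C$ with reduced divisor.

Over $\mathbf C$, the map $\delta:\{\delta\ne0\}\to\mathbf C^\times$ is a fibration, and $\mathrm{SL}_2(\mathbf C)\simeq S^3$ acts simply transitively on its fibers. So $\{\delta\ne0\}$ has fundamental group $\mathbf Z$ and no homology in degree $5$. The link $L$ of the vertex is a circle bundle over $(\mathbf P^1)^3$, and the Gysin sequence gives $H^2(L,\Fp)=\Fp^2$. Put $L_0=L\cap\{\delta=0\}$. Poincar\'e duality gives $H^2_c(L\setminus L_0,\Fp)=H_5(L\setminus L_0,\Fp)=0$. Thus $H^2(L,\Fp)\to H^2(L_0,\Fp)$ is injective.

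Let $\fp=(t_0,\ldots,t_3)$, and let $H$ be the strict henselization of $C\times_{\mathbf A^4}\Spec R_\fp$ at its closed point. It is regular over $C$. By Popescu's theorem, smooth base change and the comparison with complex topology, $H[\frac1\delta]$ has fundamental group $\widehat{\mathbf Z}$, and the punctured spectra of $H$ and $H/\delta H$ have the cohomology of $L$ and $L_0$. The rings $H[\delta^{1/e}]$ are normal. So, for a prime $P$ of $A=\Rg$ above $\fp$, we get $A_P^{\sh}=\bigcup_eH[\delta^{1/e}]$. The map $H\to H/\delta H$ factors through this ring, whose punctured spectrum therefore has nonzero $H^2$. Thus $\edepth A_P\le3$, and Theorem \ref{depth} gives the claim.
\end{example}

\begin{example}
\label{nointegral}
For every $p$, there is a complete normal local domain $S$ of mixed characteristic and dimension $4$, with $S[\frac1p]$ Cohen-Macaulay, which has no integral balanced big Cohen-Macaulay algebra. By \eqref{balanced}, no integral $S$-algebra is then balanced big Cohen-Macaulay over a regular local subring over which $S$ is finite.

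We use the construction of Godeaux and Serre. Let $V$ be the ring of Witt vectors of $\overline{\mathbf F}_p$, let $K=\Frac(V)$, and let $E$ be an elliptic curve over $V$. The group $G=\mathbf Z/p$ acts by cyclic permutation on the kernel of the sum $E^p\to E$. Let $\mathcal A$ be the third power of this kernel. The fixed locus in $\mathcal A$ is finite over $V$, and $H^1(\mathcal A_K,\mathcal O)^G=0$. By Bertini's theorem, $\mathcal A/G$ has a linear section $X$ which is a smooth projective surface over $V$ and avoids the fixed points. Its preimage $Y$ is a $G$-torsor over $X$. By the Lefschetz theorem, $Y_K$ is geometrically connected and $H^1(Y_K,\mathcal O)=H^1(\mathcal A_K,\mathcal O)\ne0$. Hence $H^1(X_K,\mathcal O)=0$.

Choose an ample bundle $\mathcal L$ on $X$ with $H^1(X_K,\mathcal L^n)=0$ for all $n\in\mathbf Z$. Let $S\subset T$ be the section rings of $\mathcal L$ on $X$ and $Y$, completed at their homogeneous maximal ideals. Both are normal domains of dimension $4$, and $S[\frac1p]$ is Cohen-Macaulay. Let $\fp$ be the kernel of $S\to V$. Then $T$ is a $G$-torsor over $U=\Spec S\setminus\Spec S/\fp$, and $H^2_\fp(T_\fp)\ne0$. The part of $U$ where $p=0$ is the punctured spectrum of $S/pS$.

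Suppose that $B$ is an integral balanced big Cohen-Macaulay $S$-algebra. Since $B/pB$ has depth $3$, we have $H^0(U_{B/pB},\mathcal O)=B/pB$ and $H^1(U_{B/pB},\mathcal O)=0$. So the torsor on $U_{B/pB}$ is given by an Artin-Schreier equation over $B/pB$. Replacing $B$ by a finite free extension, we may assume that this torsor is trivial. It is then trivial on $U_{B'/pB'}$ for a module-finite subalgebra $B'\subset B$. By \eqref{balanced}, $B$ is torsion free and contains the reflexive hull of $B'$. So we may take $B'$ reflexive over $S$.

The ring $C=\Gamma(U,B'\otimes_ST)$ is a finite reflexive $S$-algebra. Its local factors are complete of dimension $4$ and satisfy $(S_2)$, so they are connected in codimension one. By Grothendieck's connectedness theorem (\cite{SGA2}; XIII 2.1), their reductions modulo $p$ have connected punctured spectra. Hence a section of the torsor over $U_{B'/pB'}$ extends to an open and closed subscheme of the torsor over $U_{B'}$. This subscheme has degree one, because every component of $U_{B'}$ meets $p=0$. We obtain an $S$-algebra map
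$$
T\to\Gamma(U_{B'},\mathcal O)=B'\subset B.
$$
Thus $B[\frac1p]$ is an integral extension of the normal $\mathbf Q$-algebra $T[\frac1p]$. By the trace, it is a filtered union of split extensions. So $H^2_\fp(T_\fp)$ injects into $H^2_\fp(B_\fp)$. The latter is zero because $\fp$ has height $3$, a contradiction.
\end{example}

One case of Question \ref{question} is left open. The proof of part (i) of the Main Theorem needs a finite projection to some $\Lambda_n$, and we do not know whether that part holds for every excellent local domain of mixed characteristic.

\end{document}
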